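\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\par\noindent{\LARGE\bf Lie symmetries of generalized Burgers equations:\\
solvability and exact multiplicity\\ for boundary-value problems\par}

{\vspace{6mm}\par\noindent\hspace*{8mm}\parbox{146mm}{\small
Vaneeva, Sophocleous and Leach [J Eng Math {\bf 91} (2015), 165--176] found scale-invariant
boundary-value problems for the equations $u_t+a(u^n)_x=\varepsilon t^\rho u_{xx}$ and constructed a
solution for the single exponent $\rho=(2-n)/n$. For $n>1$ and $\varepsilon>0$ we classify the positive
invariant solutions for every $\rho$, both signs of $a$ and every boundary amplitude. In particular, if
$a>0$ and $(3-2n)/(2n-1)<\rho<(2-n)/n$, then the number of such solutions with zero initial data is
exactly two, one or zero according as the amplitude is below, at or above a critical value. We prove
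that the problem has a nonnegative solution only if it has an invariant one. We also show that
invariant solutions give the large-time behaviour for data which admit no scaling symmetry.
}\par\vspace{3mm}}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

A physical model usually consists of a partial differential equation (PDE) together with conditions on
the boundary. When a one-parameter Lie group preserves both, a boundary-value problem (BVP) in two
independent variables reduces to a BVP for an ordinary differential equation (ODE)~\cite{BA}.
The reduction leaves three questions open. How many solutions does the reduced problem have? Can the
original problem be solvable when the reduced one is not? What do invariant solutions tell us about
data that are not invariant?

In this paper we study these questions for the generalized Burgers equations
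\begin{equation}\label{GB}
u_t+a(u^n)_x=g(t)u_{xx},\qquad a\neq0,\quad n>1,
\end{equation}
where $g$ is smooth and positive. For $n=2$ they arise in nonlinear acoustics~\cite{Scott}.
Vaneeva, Sophocleous and Leach~\cite{VSL} classified their Lie symmetries and singled out the invariant BVP
\begin{equation}\label{BVP}
\begin{array}{l}
u_t+a(u^n)_x=\varepsilon t^\rho u_{xx},\quad x>0,\ t>0,\\[1ex]
u(t,0)=\gamma t^{\alpha},\quad \displaystyle\lim_{x\to+\infty}u(t,x)=0,\qquad \alpha=\frac{\rho-1}{2n-2}.
\end{array}
\end{equation}
We take $\varepsilon,\gamma>0$. In~\cite{VSL} one solution is obtained for $\rho=(2-n)/n$, when the reduced ODE has a first
integral. No other exponent is solved there, and neither uniqueness nor nonexistence is examined.

The group classification has since been extended to equations with damping~\cite{PPV} and with
space-dependent coefficients~\cite{PP,OBP}. Analogous BVPs for generalized KdV equations have been solved
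numerically~\cite{VPCS}. These works do not decide the solvability of~\eqref{BVP}.

The closest analytical results concern the reduced ODE, which also describes self-similar solutions of
the nonplanar Burgers equation. Its connection problem was studied by Sachdev and
Nair~\cite{SN} (see also~\cite{SNT}) and, by shooting, by Srinivasa Rao, Sachdev and
Ramaswamy~\cite{RSR}. For constant viscosity, self-similar solutions with homogeneous boundary
conditions were studied in~\cite{PS,BK}. The shooting method and the distinction between Gaussian and
algebraic decay are taken from this literature. For constant viscosity the potential of $u$ satisfies a
viscous Hamilton--Jacobi equation, for which the exponents $3/2$ and $2$ are known to be
critical~\cite{BSW,BKL}. Minimal and second solutions are also familiar from other convex
problems~\cite{Amann,Naito}.

Theorem~\ref{T1} below gives the exact number of invariant solutions of~\eqref{BVP} for all parameters and
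each initial trace. Its main ingredient is a comparison principle in hodograph variables. In the range
of nonuniqueness this principle shows that the initial trace is a strictly concave function of the
boundary flux. Theorem~\ref{T2} extends the solvability criterion to all nonnegative solutions of the PDE.
Theorem~\ref{T3} relaxes the restriction to exact power laws, which was noted in~\cite{VSL} as a limitation
of the method. To our knowledge the exact count, the criterion and Theorem~\ref{T3} are new.

\section{Equivalence transformations and Lie reduction}

By a {\it solution} of~\eqref{GB} on a time interval we mean a nonnegative function that is continuous up to
$x=0$, classical in the interior and bounded on $K\times[0,\infty)$ for each compact subinterval $K$.

Let $\beta=(\rho+1)/2$. Problem~\eqref{BVP} admits the operator
$t\partial_t+\beta x\partial_x+\alpha u\partial_u$~\cite{VSL}. The ansatz
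$u=t^\alpha\phi(y)$, $y=xt^{-\beta}$, gives
\begin{equation}\label{red}
\varepsilon\phi''+\beta y\phi'-\alpha\phi=a(\phi^n)',\qquad \phi(0)=\gamma,\qquad \phi(+\infty)=0.
\end{equation}
A positive solution $\phi\in C^2[0,\infty)$ of~\eqref{red} is called a {\it profile}. A nonnegative solution
is automatically positive, since $\phi=\phi'=0$ at a point implies $\phi\equiv0$.

\begin{lemma}\label{Lneg}
If $\rho\leq-1$, there are no profiles.
\end{lemma}
\begin{proof}
Here $\beta\leq0$ and $\alpha<0$. For a profile the function $z=-\phi'/\phi$ satisfies
$\varepsilon z'=\varepsilon z^2+(an\phi^{n-1}-\beta y)z-\alpha$.
As $\phi\to0$, the right-hand side is at least $(\varepsilon z^2-\alpha)/2$ for $z\geq0$ and large $y$,
and $z>0$ at some arbitrarily distant points. Hence $z$ blows up at a finite point, which is impossible.
\end{proof}

Let $\rho>-1$. The equivalence transformation~\cite[Theorem~1]{VSL}
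\begin{equation}\label{gauge}
\tilde t=t,\quad \tilde x=\sqrt{\beta/\varepsilon}\,x,\quad \tilde u=\delta_5u,\quad
\tilde\gamma=\delta_5\gamma,\qquad \delta_5=\big(|a|/\sqrt{\varepsilon\beta}\big)^{\frac1{n-1}},
\end{equation}
sets $\varepsilon=\beta$ and $a=\sigma\beta$, where $\sigma=\operatorname{sgn}a$. We use this gauge whenever
$\rho>-1$ and omit the tildes. The reduced equation becomes
\[
\phi''+y\phi'+\lambda\phi=\sigma(\phi^n)',\qquad \lambda=-\frac\alpha\beta=\frac{1-\rho}{(n-1)(1+\rho)}.
\]
The parameter $\lambda$ is a decreasing function of $\rho$. The values $\lambda=0,1,2$ correspond to
\[
\rho=1,\qquad \rho=\rho_1=\frac{2-n}n,\qquad \rho=\rho_2=\frac{3-2n}{2n-1}.
\]
With $k=\lambda-1$ and the flux $J=\phi'+y\phi-\sigma\phi^n$ we obtain the system
\begin{equation}\label{sys}
\phi'=J-y\phi+\sigma|\phi|^n,\quad J'=-k\phi,\qquad \phi(0)=\gamma,\quad J(0)=p.
\end{equation}
A pair $(\gamma,p)$ is called {\it good} if the corresponding $\phi$ is a profile.

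\section{Properties of the reduced equation}

We use Kamke's comparison theorem~\cite{Walter}. Consider a system $X'=f(y,X)$ in $\mathbb R^2$ that is
continuous, locally Lipschitz in $X$ and {\it cooperative}, i.e., $f_1$ is nondecreasing in $X_2$ and $f_2$
is nondecreasing in $X_1$. If a subsolution lies componentwise below a supersolution at some point, then
it does so to the right of that point.

For $u_1,u_2\geq0$ put $S(u_1,u_2)=n\int_0^1(su_1+(1-s)u_2)^{n-1}{\rm d}s$. This function is continuous and
increasing in each argument, and $u_1^n-u_2^n=S(u_1,u_2)(u_1-u_2)$. A solution of~\eqref{sys} satisfies
\begin{equation}\label{lin}
\psi'=j-(y-b)\psi,\qquad j'=-k\psi
\end{equation}
with $b=\sigma|\phi|^{n-1}\operatorname{sgn}\phi$. So does the difference of two profiles, with
$b=\sigma S(\phi_1,\phi_2)$.

\begin{lemma}\label{Llin}
Let $b$ be continuous with $|b|\leq M$ on $[y_0,\infty)$, and let $y_1=\max\{y_0,2(M+|k|+2)\}$.
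The equation $r'=(y-b-r)r-k$ has a solution $r=k/(y+\omega(y))$ on $[y_1,\infty)$ with $|\omega|\leq M+2$,
and $\omega\to0$ if $b\to0$. For any solution of~\eqref{lin} the function $h=j-r\psi$ satisfies
\begin{equation}\label{h}
h'=-rh,\qquad \psi'=h-(y-b-r)\psi.
\end{equation}
The functions $y^kh$, $y^kj$ and $y^\lambda\psi$ have a common finite limit $\ell$ at infinity, and
$\ell=y^kh(y)e^{O(1/y)}$ with a constant depending only on $k$ and $M$. If $\ell=0$, then $j=r\psi$ and
$\psi=O(e^{-y^2/4})$.
\end{lemma}
\begin{proof}
For $y\geq y_1$ we have $r'>0$ at $r=1$ and $r'<0$ at $r=-1$. So the solution with $r(N)=0$ stays in $[-1,1]$
on $[y_1,N]$. Letting $N\to\infty$ along a subsequence we get a solution with $|r|\leq1$ on $[y_1,\infty)$.
By variation of constants,
\[
r(y)=k\int_y^\infty\exp\Big(-\int_y^s\big(\xi-b(\xi)-r(\xi)\big){\rm d}\xi\Big){\rm d}s.
\]
The classical bounds $x<\big(\int_0^\infty e^{-xs-s^2/2}{\rm d}s\big)^{-1}<x+1/x$, $x>0$, give
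$r=k/(y+\omega)$ with $|\omega(y)|\leq\sup_{[y,\infty)}|b+r|+1/y$. This proves the claims about $r$.

Equations~\eqref{h} follow by differentiation. Since $(y^kh)'=(k/y-r)y^kh$ and $k/y-r=O(y^{-2})$, the
function $y^kh$ has a limit $\ell$ with the stated estimate. If $\ell=0$, then $h\equiv0$ and
$\psi'=-(y+O(1))\psi$. If $\ell\neq0$, put $E=\exp\int(y-b-r){\rm d}y$. Then $(E\psi)'=Eh$ and
$(Ey^{-\lambda})'\sim Ey^{-k}$, so $y^\lambda\psi\to\ell$ by l'H\^opital's rule. In both cases
$y^kj=y^k(h+r\psi)\to\ell$.
\end{proof}

Thus each profile has a finite limit
\[
L=L(\gamma,p)=\lim_{y\to\infty}y^\lambda\phi(y)=\lim_{y\to\infty}y^kJ(y)\geq0.
\]
It determines the initial trace, namely $t^\alpha\phi(xt^{-\beta})\to Lx^{-\lambda}$ as $t\to0$ for each $x>0$.
For $\lambda>0$ the lemma also shows that every bounded $\phi$ solving~\eqref{sys} on $[0,\infty)$ tends to zero.

\begin{lemma}\label{Lopen}
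Let $\lambda>0$ and let $(\gamma_0,p_0)$ be good. For all nearby pairs $\phi$ is global and tends to zero,
and $\lim y^\lambda\phi$ is continuous at $(\gamma_0,p_0)$. If $L(\gamma_0,p_0)>0$, all nearby pairs are good.
\end{lemma}
\begin{proof}
The function $H=\phi'^2+\lambda\phi^2$ satisfies $H'\leq-2(y-n|\phi|^{n-1})\phi'^2$. The given profile has
$H(y_0)<\lambda$ at some $y_0\geq n$, and so do nearby solutions. Hence they are global, with $|\phi|<1$ on
$[y_0,\infty)$. Lemma~\ref{Llin} with $M=1$ gives, uniformly for these solutions,
\[
|\ell-y^kJ(y)|\leq Cy^{k-1}\big(|J(y)|+|\phi(y)|\big),\qquad y\geq y_1.
\]
For the given profile the right-hand side tends to zero. Fixing a large $y$ and using continuous dependence
on the data, we obtain the continuity of $\ell$. If $L(\gamma_0,p_0)>0$, nearby solutions are positive on
$[0,y_1]$ and have $h>0$ on $[y_1,\infty)$. At a first zero~\eqref{h} would give $\phi'=h>0$, which is impossible.
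\end{proof}

\begin{lemma}\label{Lclosed}
Let $\lambda>0$ and $k\neq0$. Suppose that good pairs $(\gamma_i,p_i)$ converge to $(\gamma,p)$, $\gamma>0$, and that
$|J_i|\leq C(1+y)^\kappa$ with fixed $C$ and $0\leq\kappa<1$. Then $(\gamma,p)$ is good.
\end{lemma}
\begin{proof}
Choose $R$ such that $2C(1+2R)^\kappa<|k|R$ and $C(1+y)^\kappa+1<y$ for $y\geq R$. As $J_i'=-k\phi_i$, there is
$\xi_i\in[R,2R]$ with $\phi_i(\xi_i)<1$. Beyond $\xi_i$ we have $\phi_i<1$, because $\phi_i=1$ implies $\phi_i'<0$
there. On $[0,\xi_i]$ a uniform bound follows from $\phi_i'\leq J_i$ if $\sigma=-1$. If $\sigma=1$, it follows by
integrating $(e^{y^2/2}\phi_i)'\geq e^{y^2/2}J_i$ from $y$ to $\xi_i$. So the limiting $\phi$ is global, bounded
and nonnegative, and hence is a profile.
\end{proof}

For $k>0$ system~\eqref{sys} is not cooperative. In this case every profile has $J\to0$, so that
\begin{equation}\label{pot}
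J=kv,\qquad v(y)=\int_y^\infty\phi\,{\rm d}s,\qquad 0<J\leq p.
\end{equation}
We call a positive, bounded and integrable $\bar\phi\in C^1[0,\infty)$ an {\it upper function} if
\begin{equation}\label{upper}
\bar\phi'\geq k\bar v-y\bar\phi+\sigma\bar\phi^n,\qquad\mbox{where}\quad \bar v(y)=\int_y^\infty\bar\phi\,{\rm d}s.
\end{equation}

\begin{lemma}\label{Lcomp}
Let $k>0$, let $\bar\phi$ be an upper function, $0<\gamma\leq\bar\phi(0)$ and $p=k\bar v(0)$. Then $(\gamma,p)$ is good.
If, moreover, $\bar\phi$ is a linear combination of profiles with positive coefficients and differs from the
profile $\phi$ of $(\gamma,p)$, then $L(\gamma,p)>\bar L:=\lim y^\lambda\bar\phi$.
\end{lemma}
\begin{proof}
Let $(\phi,J)$ solve~\eqref{sys} and put $v=J/k$, so that $v'=-\phi$ and $v(0)=\bar v(0)=:m$. Let $[0,y_*)$ be the
maximal interval on which $\phi>0$ and $v>0$. Take $\xi=m-v$ as the independent variable and write $y=Y(\xi)$,
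$\phi=P(\xi)$. Define $\bar Y$ and $\bar P$ on $[0,m)$ in the same way from $\bar v$. Then
\begin{gather*}
Y_\xi=1/P,\qquad P_\xi=k(m-\xi)/P-Y+\sigma P^{n-1},\\
\bar Y_\xi=1/\bar P,\qquad \bar P_\xi\geq k(m-\xi)/\bar P-\bar Y+\sigma\bar P^{n-1}.
\end{gather*}
The differences $D=Y-\bar Y$ and $Q=\bar P-P$ satisfy
\[
D_\xi=Q/(P\bar P),\qquad Q_\xi\geq D+c(\xi)Q,\qquad D(0)=0,\quad Q(0)\geq0,
\]
with a continuous coefficient $c$. This linear system is cooperative, so $D\geq0$ and $Q\geq0$. In other words,
$v\geq\bar v$ and $\phi\leq\sup\bar\phi$ on $[0,y_*)$. If $y_*$ were finite, the solution would extend to $y_*$ with
$v(y_*)>0$ and $\phi(y_*)=0$. Then $\phi'(y_*)=kv(y_*)>0$, which is impossible. Hence $\phi$ is global, positive
and bounded. It is therefore a profile, and $L=\lim ky^kv$.

Under the additional hypotheses $L\geq\bar L$, and $D$ is nondecreasing and not identically zero. So
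$D\geq\delta>0$ for $\xi$ close to $m$. We exclude the equality $L=\bar L$ in two steps.

Suppose that $L=\bar L=0$. Then all the profiles involved have zero limit $L$. Lemma~\ref{Llin} gives
$\phi/v=k/r=y+o(1)$ for each of them, and so $\bar\phi/\bar v=y+o(1)$ as well. Therefore
$Q/(m-\xi)=-D+o(1)<0$ as $\xi\to m$. This contradicts $Q\geq0$.

Suppose that $L=\bar L>0$. Put $z=v-\bar v$, $\psi=-z'$, $j=kz$ and $b=\sigma S(\phi,\bar\phi)$. Then
$\psi'\leq j-(y-b)\psi$ and $j'=-k\psi$. With $r>0$ from Lemma~\ref{Llin}, the function $h=j-r\psi$ satisfies
$h'\geq-rh$. Thus $h\exp\int_{y_1}^yr$ is nondecreasing. It tends to zero, because $\exp\int_{y_1}^yr=O(y^k)$ and
$y^kh\to L-\bar L$. Hence $h\leq0$, i.e., $z'\leq-(k/r)z$, and $z$ decays exponentially. On the other hand,
$D\geq\delta$ gives $\bar v(y)\leq v(y+\delta)$ for large $y$. So
$z(y)\geq v(y)-v(y+\delta)\sim\delta Ly^{-\lambda}$, a contradiction.
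\end{proof}

\section{Solution of the reduced boundary-value problem}

Put $\gamma_1=\big(\pi(n-1)/2\big)^{-1/(2n-2)}$. For $1<\lambda<2$ define $\gamma_*=\gamma_*(n,\lambda)$ by
\begin{equation}\label{gstar}
\gamma_*^{\,n-1}=\sup_v\,\inf_{y\geq0}\frac{-(v''+yv'+kv)}{|v'|^n}.
\end{equation}
Here $v$ ranges over the functions in $C^2[0,\infty)$ with $v(+\infty)=0$ and $v'(0)=-1$ whose derivative is
negative and bounded.

\begin{theorem}\label{T1}
Problem~\eqref{red} has a profile if and only if $\rho>-1$ and the parameters belong to one of the cases of
Table~1. The table lists all profiles. In each case there is a profile $\phi_\gamma$ with the least slope at the
origin, and it has $L=0$. The supremum in~\eqref{gstar} is attained and
\[
(1-\lambda/2)^{\frac n{n-1}}<\gamma_*<\gamma_1.
\]
\end{theorem}

\begin{table}[t!]\small\begin{center}\renewcommand{\arraystretch}{1.5}
\textbf{Table 1.} Positive invariant solutions of problem~\eqref{BVP}.\\[2ex]
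\begin{tabular}{|c|c|c|c|c|l|}\hline
no.&$\sigma$&$\rho$&$\lambda$&$\gamma$&\hfil Profiles with $\phi(0)=\gamma$\\ \hline
1&$\pm1$&$\rho\geq1$&$\lambda\leq0$&$\forall$&one, with $L=0$\\ \hline
2&$-1$&$-1<\rho<1$&$\lambda>0$&$\forall$&one for each $L\geq0$\\ \hline
3&$1$&$\rho_1<\rho<1$&$0<\lambda<1$&$\forall$&one for each $L\geq0$\\ \hline
4&$1$&$\rho=\rho_1$&$\lambda=1$&$\gamma<\gamma_1$&one for each $L\in[0,L_*)$\\ \hline
5&$1$&$\rho_2<\rho<\rho_1$&$1<\lambda<2$&$\gamma<\gamma_*$&two for each $L\in[0,L_*)$, one for $L=L_*$\\ \hline
6&$1$&$\rho_2<\rho<\rho_1$&$1<\lambda<2$&$\gamma=\gamma_*$&one, with $L=0$\\ \hline
\end{tabular}
\end{center}
All counts are exact. Here $\sigma=\operatorname{sgn}a$, the amplitude $\gamma>0$ is taken in the
gauge~\eqref{gauge}, the initial trace is $Lx^{-\lambda}$, and $L_*=L_*(n,\lambda,\gamma)$ is finite and positive.
\end{table}

\begin{proof}
By Lemma~\ref{Lneg} we can assume that $\rho>-1$. Fix $\gamma$ and let $\mathcal P$ be the set of $p$ for which
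$(\gamma,p)$ is good. If $\sigma=1$, then~\eqref{sys} gives
$\big(e^{-y}(J+\phi)\big)'=-e^{-y}\big((\lambda+y)\phi-\phi^n\big)$. Hence every good pair satisfies
\begin{equation}\label{apriori}
\gamma+p\leq\int_0^\infty e^{-y}(\lambda+y)^{\frac n{n-1}}{\rm d}y\qquad\mbox{if}\quad\sigma=1,\ \lambda>0.
\end{equation}
We consider five ranges of the parameters.

\medskip

{\bf I.} Let $\lambda<1$. System~\eqref{sys} is cooperative. If $p<\hat p$, then $\phi\leq\hat\phi$ and
$\hat J-J\geq\hat p-p$. If both are profiles, then $\hat L>L$, since $\hat L=L$ would imply $\hat J-J\to0$ by
Lemma~\ref{Llin}. So $L$ is strictly increasing on $\mathcal P$.

We next find a profile with $L=0$. Let $\mathcal Z$ be the set of $p$ for which $\phi$ has a zero. It is open, as
zeros are simple. It contains all $p<-(|k|+1)\gamma-\gamma^n$, since then $\phi'<-\gamma$ while $y\leq1$ and
$\phi>0$. Let $\mathcal A$ be the set of $p$ for which, before any zero of $\phi$, either $J$ takes a positive value
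or the solution blows up. It contains $(0,\infty)$. It is disjoint from $\mathcal Z$, because $J$ increases while
$\phi>0$ and $\phi'=J$ at a zero.

The set $\mathcal A$ is also open. This is clear for the first alternative. Blow-up at a point $y_*$ with
$p\leq J\leq0$ requires $\sigma=1$ and unbounded $\phi$. Given a large $M$, all sufficiently close solutions exceed
$M$ at a point before $y_*$. After that they satisfy $\phi'\geq p-1-(y_*+1)\phi+\phi^n\geq\phi^n/2$ for
$y\leq y_*+1$, and so blow up before $y_*+1$.

Therefore there is $p_0\notin\mathcal Z\cup\mathcal A$. Its solution is global, with $\phi>0$ and $J\leq0$. Then
$|k|\int_0^\infty\phi\leq-p_0$, so $\phi<1$ at some point $y>1$. From that point on the inequality
$\phi'\leq(\phi^{n-1}-y)\phi$ forces Gaussian decay. Thus $L(\gamma,p_0)=0$ and $p_0=\min\mathcal P$.
If $\lambda\leq0$, every profile has $L=0$, and we obtain Case~1.

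Let $0<\lambda<1$. The ordering of solutions and Lemma~\ref{Lopen} show that $\mathcal P=[p_0,p_1)$ with
$p_0<p_1\leq\infty$ and that $L$ is continuous on $\mathcal P$. Suppose that $L<A$ on $\mathcal P$. Put
\[
\psi=A(y+c)^{-\lambda},\qquad j=A(y+c)^{1-\lambda},
\]
where $c\geq1$ is so large that $\psi(0)\leq\min\{1,\gamma\}$. This is a subsolution of~\eqref{sys}, because
$j'=-k\psi$ and $\psi'<0\leq\psi(c+\sigma\psi^{n-1})=j-y\psi+\sigma\psi^n$. A profile cannot have both $\phi\geq\psi$ and
$J\geq j$ at one point, since this would give $L\geq A$. Hence $J(0)<j(0)$, and $(J-j)'=|k|(\phi-\psi)<0$ wherever
$J=j$. It follows that $p_0\leq J<j$ everywhere. So $p_1$ is finite, and $p_1\in\mathcal P$ by Lemma~\ref{Lclosed},
a contradiction. Thus $L$ maps $\mathcal P$ bijectively onto $[0,\infty)$. This gives Case~3, and Case~2 for $\lambda<1$.

\medskip

{\bf II.} Let $\lambda=1$. Then $J\equiv p$, so a profile has $p=L\geq0$. For $p=0$ we have the Bernoulli equation
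solved in~\cite{VSL}, with
\begin{equation}\label{Bern}
\phi^{1-n}=e^{(n-1)y^2/2}\Big(\gamma^{1-n}-\sigma(n-1)\int_0^ye^{-(n-1)s^2/2}{\rm d}s\Big).
\end{equation}
Solutions with $p>0$ lie above this one. If $\sigma=-1$, they are bounded, as $\phi'\leq p-\phi^n$, and so
$\mathcal P=[0,\infty)$. If $\sigma=1$, solution~\eqref{Bern} is a profile for $\gamma<\gamma_1$, blows up for
$\gamma>\gamma_1$ and satisfies $\phi^{n-1}\geq y$ for $\gamma=\gamma_1$. Thus $\mathcal P$ is empty for
$\gamma\geq\gamma_1$. For $\gamma<\gamma_1$ the ordering, Lemma~\ref{Lopen} and~\eqref{apriori} give
$\mathcal P=[0,L_*)$ with $0<L_*<\infty$. This is Case~4.

\medskip

{\bf III.} Let $\lambda>1$ and $\sigma=-1$. For $\bar\phi=Ae^{-y}$ condition~\eqref{upper} reads
$y+\bar\phi^{n-1}\geq\lambda$, which holds for large $A$. So $\mathcal P$ is nonempty by Lemma~\ref{Lcomp}.
If $\phi$ is a profile and $\theta>1$, then $\theta\phi$ is an upper function. The same lemma gives
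\[
\theta p\in\mathcal P\quad\mbox{and}\quad L(\gamma,\theta p)>\theta L(\gamma,p)\qquad\mbox{for all}\quad p\in\mathcal P,\ \theta>1.
\]
By~\eqref{pot} and Lemma~\ref{Lclosed}, $\mathcal P=[p_0,\infty)$ with $p_0>0$. The function $L$ is strictly
increasing and unbounded on $\mathcal P$. By Lemma~\ref{Lopen} it is continuous and vanishes at $p_0$. This
completes Case~2.

\medskip

{\bf IV.} Let $1<\lambda<2$ and $\sigma=1$. Put $\kappa=\lambda/2$, $\delta=1-\kappa$, $z=y+\delta$ and
\[
\bar v=\delta^{\frac1{n-1}}\sqrt{e/\kappa}\;e^{-\kappa z^2/2},\qquad \bar\phi=-\bar v'=\kappa z\bar v.
\]
Then $\bar\phi^{n-1}\leq\delta$ and
\[
\bar v''+y\bar v'+k\bar v=-\delta(\kappa z^2-\kappa z+1)\bar v\leq-\delta\kappa z\bar v\leq-\bar\phi^n.
\]
So $\bar\phi$ is an upper function. Since $\kappa>1/2$ and $\kappa\delta^2<1/4$, we have
\[
\bar\phi(0)=\delta^{\frac n{n-1}}\big(\kappa e^{1-\kappa\delta^2}\big)^{1/2}>\delta^{\frac n{n-1}},
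\]
and Lemma~\ref{Lcomp} gives a good pair with $\gamma=\bar\phi(0)$. On the other hand, $J>0$ for every profile.
So the profile lies above solution~\eqref{Bern}, and $\gamma<\gamma_1$.

By~\eqref{pot}, \eqref{apriori} and Lemma~\ref{Lclosed}, the good pairs with $\gamma\geq\gamma_0$ form a compact set
for each $\gamma_0>0$. Hence there is a profile $\phi_*$ with the largest value at the origin. Profiles are upper
functions, so Lemma~\ref{Lcomp} shows that $\phi_*(0)$ is also the largest value at the origin among upper
functions. For $v$ as in~\eqref{gstar} and $A>0$, the function $-Av'$ is an upper function exactly when $A^{n-1}$
does not exceed the infimum in~\eqref{gstar}. Therefore $\phi_*(0)=\gamma_*$, and the claims about $\gamma_*$ follow.

Let $\phi_0$ and $\phi_1$ be profiles with the same $\gamma$ and with $p_0\neq p_1$, and let $0<\theta<1$. By the
strict convexity of $\phi^n$, the combination $(1-\theta)\phi_0+\theta\phi_1$ is an upper function and is not a
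profile. Lemma~\ref{Lcomp} shows that $p_\theta=(1-\theta)p_0+\theta p_1\in\mathcal P$ and
\[
L(\gamma,p_\theta)>(1-\theta)L(\gamma,p_0)+\theta L(\gamma,p_1).
\]
Thus a nonempty $\mathcal P$ is a compact interval, possibly a point, on which $L$ is strictly concave. By
Lemma~\ref{Lopen}, $L$ is continuous on it and vanishes at its ends.

If $\gamma<\gamma_*$, Lemma~\ref{Lcomp} with $\bar\phi=\phi_*$ gives a point of $\mathcal P$ where $L>0$. So $L$ takes
its maximum $L_*>0$ once and each value in $[0,L_*)$ twice. This is Case~5. If $\gamma=\gamma_*$, then $L=0$ on
$\mathcal P$, for otherwise Lemma~\ref{Lopen} would give a good pair with $\gamma>\gamma_*$. By strict concavity
$\mathcal P$ is a single point. This is Case~6.

\medskip

{\bf V.} Let $\lambda\geq2$ and $\sigma=1$. A profile would satisfy $(yJ-\phi)'=(2-\lambda)y\phi-\phi^n<0$.
Then $\phi\geq\gamma+yJ\geq\gamma$ by~\eqref{pot}, which contradicts $\phi\to0$.
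\end{proof}

The solution found in~\cite{VSL} is the profile with $\lambda=1$ and $L=0$. Under~\eqref{gauge} the inequality
imposed there for $a>0$ becomes $\gamma<\gamma_1$.

\section{Non-invariant solutions}

For parameters from Table~1 put $U_\gamma(t,x)=t^\alpha\phi_\gamma(xt^{-\beta})$. The next two statements make no
symmetry assumption on $u$.

\begin{theorem}\label{T2}
Let $\rho\in\mathbb R$ and $0<T\leq\infty$. Problem~\eqref{BVP} has a solution on $0<t<T$ if and only if $\rho>-1$ and
the parameters belong to Table~1. Every solution satisfies $u\geq U_\gamma$. Both assertions remain true if the
condition at $x=0$ is replaced by $u(t,0)\geq\gamma t^\alpha$.
\end{theorem}

\begin{theorem}\label{T3}
Let $\rho>-1$, $a=\sigma\beta$ and $t_0>0$. Let $u$ be a solution of~\eqref{GB} on $t\geq t_0$, $x\geq0$, with
\[
u(t_0,x)=O(e^{-x}),\qquad \lim_{t\to\infty}t^{-\rho}g(t)=\beta,\qquad \lim_{t\to\infty}t^{-\alpha}u(t,0)=\gamma>0.
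\]
In Cases 1--3 of Table~1
\begin{equation}\label{conv}
\lim_{t\to\infty}\frac{\|u(t,\cdot)-U_\gamma(t,\cdot)\|_{L^1(0,\infty)}}{\|U_\gamma(t,\cdot)\|_{L^1(0,\infty)}}=0.
\end{equation}
The same holds in Cases 4 and 5 if $g=\beta t^\rho$ and, for some $\tilde\gamma>\gamma$ allowed by Table~1,
$u\leq U_{\tilde\gamma}$ on $t=t_0$ and on $x=0$.
\end{theorem}

We need a weighted form of the usual $L^1$-contraction inequality (cf.~\cite{Kruzhkov}).

\begin{lemma}\label{LKato}
Let $z$ be continuous on $[t_1,t_2]\times[0,\infty)$ with $z(t,0)\leq0$, and let it solve
$z_t=d(t)z_{xx}-(Bz)_x+kz+f$ classically in the interior. Here $d>0$, $B$ and $f$ are continuous and $k$ is any
constant. Let $0\leq\zeta\in C^2[0,\infty)$ and
$\big((1+|B|)|z|+|f|\big)(\zeta+|\zeta'|+|\zeta''|)\leq Ce^{-x/2}$. Then, in the sense of distributions,
\[
\frac{\rm d}{{\rm d}t}\int_0^\infty z_+\zeta\,{\rm d}x\leq
\int_0^\infty\big(z_+(d\zeta''+B\zeta'+k\zeta)+|f|\zeta\big){\rm d}x,\qquad z_+=\max\{z,0\}.
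\]
\end{lemma}
\begin{proof}
Take a smooth $\Phi$ with $\Phi(z)=0$ for $z\leq\mu$, $\Phi'(z)=1$ for $z\geq2\mu$ and $0\leq\Phi''\leq2/\mu$. Then
\[
\Phi(z)_t-d\,\Phi(z)_{xx}+(\Phi'(z)Bz)_x-\Phi'(z)(kz+f)=\Phi''(z)(Bzz_x-d\,z_x^2)\leq2\mu B^2/d,
\]
and $\Phi(z)$ vanishes near $x=0$. We multiply by $\zeta$ and by a cutoff at large $x$, integrate by parts, let
$\mu\to0$ and then remove the cutoff.
\end{proof}

Apply the lemma to the difference of two solutions of~\eqref{GB}, with $B=aS(u_1,u_2)$, $k=f=0$ and $\zeta=e^{-x}$.
Gronwall's inequality gives the comparison principle: solutions that are ordered initially and at $x=0$ remain ordered.

\begin{proof}[Proof of Theorem~\ref{T2}]
Existence in the cases of Table~1 follows from Theorem~\ref{T1}. For the converse, fix a smooth nondecreasing
function $\chi$ with $\chi(t)=0$ for $t\leq1$ and $\chi(t)=1$ for $t\geq2$. For $\delta>0$ let $u^\delta$ be the solution
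of the equation in~\eqref{BVP} that vanishes for $t\leq\delta$ and has the boundary value
$q^\delta=\chi(t/\delta)\gamma t^\alpha$.

This solution is unique by comparison, and its existence is standard. On a finite time interval we use
$\tau=\int_\delta^tg$ as time and extend $u^n$ from $[0,\max q^\delta]$ to a function with a bounded H\"older
derivative. The Dirichlet heat kernel satisfies $\int_0^\infty|G_\xi(\tau,x,\xi)|{\rm d}\xi\leq C\tau^{-1/2}$. So Duhamel's
formula is a contraction on bounded continuous functions over time steps of a fixed length. Interior parabolic
estimates make the fixed point classical, and the maximum principle keeps it in $[0,\max q^\delta]$~\cite{LSU}.

By comparison $u^\delta$ increases as $\delta$ decreases. By uniqueness
$u^{c\delta}(t,x)=c^\alpha u^\delta(t/c,x/c^\beta)$ for all $c>0$. Hence the limit is invariant,
\[
\lim_{\delta\to0}u^\delta(t,x)=t^\alpha\phi(xt^{-\beta}),\qquad 0\leq\phi\leq\infty.
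\]
Let $u$ be any solution of~\eqref{BVP} on $(0,T)$. Comparison from the time $\delta$ gives
\begin{equation}\label{sandwich}
u^\delta\leq t^\alpha\phi(xt^{-\beta})\leq u,\qquad 0<t<T.
\end{equation}
So $\phi$ is bounded. By dominated convergence the limit solves the PDE in distributions, that is,
$(\varepsilon\phi'+\beta y\phi-a\phi^n)'=(\alpha+\beta)\phi$. Thus $\phi$ agrees almost everywhere with a function from
$C^2[0,\infty)$, for which~\eqref{sandwich} holds by continuity. It follows that $\phi(0)=\gamma$ and $\phi(+\infty)=0$.
So $\phi$ is a profile, and Theorem~\ref{T1} applies. Inequality~\eqref{sandwich} holds in particular for every
invariant solution $u$. Hence $\phi$ has the least slope at the origin, and $\phi=\phi_\gamma$.

If only $u(t,0)\geq\gamma t^\alpha$, the same argument gives a profile with $\phi(0)\geq\gamma$. The solvability
conditions of Table~1 persist when the amplitude is decreased, so $\gamma$ satisfies them. The limit of $u^\delta$ is
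then $U_\gamma$, as just shown, and $u\geq U_\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
On each finite time interval the maximum principle gives $u\leq Me^{Nt-x}$ with suitable $M$ and $N$. Put
\[
R^2=t_0^{2\beta}+2\int_{t_0}^tg\,{\rm d}t',\qquad s=\ln R,\qquad y=x/R,\qquad u=R^{-\lambda}w(s,y).
\]
Then $R/t^\beta\to1$, $w(s,0)\to\gamma$ and
\[
w_s=w_{yy}+(yw)_y+kw-\sigma c(s)(w^n)_y,\qquad c=\beta R^{\rho/\beta}/g\to1.
\]
Write $\phi=\phi_\gamma$. Dilations are continuous in $L^1$, so it is enough to prove that $w\to\phi$ in $L^1$.
Let $z=w-\theta\phi$ if $\theta>1$ and $z=\theta\phi-w$ if $0<\theta<1$. For large $s$ we have $z(s,0)\leq0$, and $z$
satisfies the equation of Lemma~\ref{LKato} in the variables $(s,y)$ with
\[
d=1,\qquad B=\sigma cS(w,\theta\phi)-y,\qquad |f|=|\theta-c\theta^n|\,|(\phi^n)'|.
\]
We construct a weight $\zeta$, with $\inf\zeta>0$ and with $\zeta$, $\zeta'$, $\zeta''$ of polynomial growth, and a
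number $\nu>0$ such that
\begin{equation}\label{weight}
\zeta''+B\zeta'+k\zeta\leq-\nu\zeta\qquad\mbox{whenever $c$ and $\theta$ are close to $1$.}
\end{equation}

{\bf I.} If $k<0$, take $\zeta=1$ and $\nu=-k$.

{\bf II.} If $k\geq0$, put $\tilde\phi=0$ for $\sigma=-1$ and $\tilde\phi=\phi_{\tilde\gamma}$ for $\sigma=1$. In the latter
case $R=t^\beta$, so $w\leq\tilde\phi$ by comparison, and $\phi\leq\tilde\phi$ by Theorem~\ref{T2}. In both cases
\begin{equation}\label{B}
B\leq\sigma cS(\tilde\phi,\theta\phi)-y.
\end{equation}
Let $b=\sigma S(\tilde\phi,\phi)$ and $\mathcal M\zeta=\zeta''+(b-y)\zeta'+k\zeta$. There is a positive increasing function
$\zeta_1$ with $\mathcal M\zeta_1<0$ such that $\zeta_1$, $\zeta_1'$ and $\zeta_1''$ are $O(y^k)$ at infinity.

Indeed, for $k=0$ take $\zeta_1=2-e^{-Ny}$ with $N>\sup|b|$. For $k>0$ the function $\psi=\sigma(\tilde\phi-\phi)\geq0$
solves~\eqref{lin} with $\ell=0$ and $\psi(0)>0$. Hence $\psi>0$ and $j=k\int_y^\infty\psi>0$. The function
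$\zeta_0=\psi\exp\int_0^y(\xi-b){\rm d}\xi$ satisfies $\mathcal M\zeta_0=0$ and $\zeta_0'/\zeta_0=j/\psi>0$. By
Lemma~\ref{Llin} this ratio is $k/y+O(y^{-2})$. So $\zeta_1=\zeta_0-\psi(0)/2$ has the required properties.

Now $\mathcal M(y^{k+2})=-2y^{k+2}+O(y^{k+1})$ at infinity. Therefore $\zeta=\zeta_1+\mu y^{k+2}$ satisfies
$\mathcal M\zeta\leq-2\nu\zeta$ if first $\mu>0$ and then $\nu>0$ are chosen small. Moreover $0\leq\zeta'\leq C\zeta$, and
$\sigma cS(\tilde\phi,\theta\phi)\to b$ uniformly as $c,\theta\to1$. Together with~\eqref{B} this gives~\eqref{weight}.

\medskip

By Lemma~\ref{LKato} and~\eqref{weight}, the integral $I=\int_0^\infty z_+\zeta\,{\rm d}y$ satisfies
$I'\leq-\nu I+C|\theta-c\theta^n|$ for large $s$, with $C$ independent of $\theta$. Hence
$\limsup_{s\to\infty}I\leq C|\theta-\theta^n|/\nu$. For $\theta_-<1<\theta_+$ we have
\[
|w-\phi|\leq(w-\theta_+\phi)_++(\theta_-\phi-w)_++(\theta_+-\theta_-)\phi.
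\]
We integrate, let $s\to\infty$ and then let $\theta_\pm\to1$. This proves~\eqref{conv}.
\end{proof}

The problem in~\cite{VSL} contains the further condition $u\to0$ as $t\to\infty$. Every invariant solution behaves
like $\gamma t^\alpha$ as $t\to\infty$ at fixed $x$, and every solution lies above $U_\gamma$. So with this condition
added, the problem is solvable exactly in Cases 2--6.

As an example, take constant viscosity and $a>0$, so that $\lambda=1/(n-1)$. Problem~\eqref{BVP} is solvable for every
$\gamma$ if $n>2$, exactly for $\gamma<\gamma_1$ if $n=2$, exactly for $\gamma\leq\gamma_*$ if $3/2<n<2$, and for no
$\gamma$ if $1<n\leq3/2$.

\section*{Conclusion}

For $n>1$ and positive viscosity we have classified the positive invariant solutions of the BVPs singled out
in~\cite{VSL}. The integrable exponent $\rho_1=(2-n)/n$ treated there is the point at which the problem with $a>0$
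changes character. Above it every amplitude is allowed and the initial trace determines the invariant solution.
Between $\rho_2$ and $\rho_1$ the invariant solutions occur in pairs, which merge at critical values of the data.
For $\rho\leq\rho_2$ there is no nonnegative solution, even for a short time.

The Lie reduction loses no information about solvability, because the least solution inherits the symmetry of the
problem. In Cases 1--3 this solution also gives the large-time behaviour, for exponentially decaying initial data of
any size, when the viscosity and the boundary value are only asymptotic to powers of $t$.

We have not treated $n<1$, negative viscosity or sign-changing solutions. The threshold $\gamma_*$ is
characterized by~\eqref{gstar} but is not found in closed form. In Cases 4 and 5 convergence is proved only under the
additional hypotheses of Theorem~\ref{T3}, and in Case~6 it is left open.

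\begin{thebibliography}{99}\small\itemsep=0pt

\bibitem{BA} Bluman G.W., Anco S.C., {\it Symmetry and integration methods for differential equations},
Springer, New York, 2002.

\bibitem{Scott} Scott J.F., The long time asymptotics of solutions to the generalized Burgers equation,
{\it Proc. R. Soc. Lond. A} {\bf 373} (1981), 443--456.

\bibitem{VSL} Vaneeva O.O., Sophocleous C., Leach P.G.L., Lie symmetries of generalized Burgers equations:
application to boundary-value problems, {\it J. Eng. Math.} {\bf 91} (2015), 165--176, arXiv:1303.3548.

\bibitem{PPV} Pocheketa O.A., Popovych R.O., Vaneeva O.O., Group classification and exact solutions of
variable-coefficient generalized Burgers equations with linear damping, arXiv:1308.4265.

\bibitem{PP} Pocheketa O.A., Popovych R.O., Extended symmetry analysis of generalized Burgers equations,
arXiv:1603.09377.

\bibitem{OBP} Opanasenko S., Bihlo A., Popovych R.O., Equivalence groupoid and group classification of a class
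of variable-coefficient Burgers equations, arXiv:1910.13500.

\bibitem{VPCS} Vaneeva O.O., Papanicolaou N.C., Christou M.A., Sophocleous C., Numerical solutions of boundary
value problems for variable coefficient generalized KdV equations using Lie symmetries, arXiv:1309.1028.

\bibitem{SN} Sachdev P.L., Nair K.R.C., Generalized Burgers equations and Euler--Painlev\'e transcendents.~II,
{\it J. Math. Phys.} {\bf 28} (1987), 997--1004.

\bibitem{SNT} Sachdev P.L., Nair K.R.C., Tikekar V.G., Generalized Burgers equations and Euler--Painlev\'e
transcendents.~III, {\it J. Math. Phys.} {\bf 29} (1988), 2397--2404.

\bibitem{RSR} Srinivasa Rao Ch., Sachdev P.L., Ramaswamy M., Analysis of the self-similar solutions of the
nonplanar Burgers equation, {\it Nonlinear Anal.} {\bf 51} (2002), 1447--1472.

\bibitem{PS} Peletier L.A., Serafini H.C., A very singular solution and other self-similar solutions of the heat
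equation with convection, {\it Nonlinear Anal.} {\bf 24} (1995), 29--49.

\bibitem{BK} Biler P., Karch G., A Neumann problem for a convection-diffusion equation on the half-line,
{\it Ann. Polon. Math.} {\bf 74} (2000), 79--95.

\bibitem{BSW} Ben-Artzi M., Souplet Ph., Weissler F.B., The local theory for viscous Hamilton--Jacobi equations
in Lebesgue spaces, {\it J. Math. Pures Appl.} {\bf 81} (2002), 343--378.

\bibitem{BKL} Benachour S., Karch G., Lauren\c{c}ot Ph., Asymptotic profiles of solutions to viscous
Hamilton--Jacobi equations, {\it J. Math. Pures Appl.} {\bf 83} (2004), 1275--1308, arXiv:0704.1207.

\bibitem{Amann} Amann H., Fixed point equations and nonlinear eigenvalue problems in ordered Banach spaces,
{\it SIAM Rev.} {\bf 18} (1976), 620--709.

\bibitem{Naito} Naito Y., Non-uniqueness of solutions to the Cauchy problem for semilinear heat equations with
singular initial data, {\it Math. Ann.} {\bf 329} (2004), 161--196.

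\bibitem{Walter} Walter W., {\it Differential and integral inequalities}, Springer, Berlin, 1970.

\bibitem{Kruzhkov} Kruzhkov S.N., First order quasilinear equations in several independent variables,
{\it Math. USSR Sb.} {\bf 10} (1970), 217--243.

\bibitem{LSU} Ladyzhenskaya O.A., Solonnikov V.A., Ural'tseva N.N., {\it Linear and quasilinear equations of
parabolic type}, American Mathematical Society, Providence, 1968.

\end{thebibliography}

\end{document}
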